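\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ovr}{\overline}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\un}{[u_\nu]_{\pa\Om}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of stability for Serrin's problem]
{A short proof of stability for\\ Serrin's overdetermined problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

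\begin{abstract}
Let $u$ be a positive solution of $\De u+f(u)=0$ in a bounded
$C^{2,\alpha}$ domain $\Om$, vanishing on $\pa\Om$, with $f$ locally
Lipschitz. We give a short proof that $\pa\Om$ lies between two concentric
spheres whose radii differ by at most $C\,\un$, where $\un$ is the Lipschitz
seminorm of the normal derivative. This contains the H\"older estimate of
Ciraolo, Magnanini and Vespri, with no convexity or cone condition, and
reaches the linear rate that they obtained later. The proof applies Hopf's
barrier and the interior Harnack inequality in dimension $N+2$, and then
compares each critical hyperplane with one center of mass. It needs no corner
lemma and no Carleson estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\RR^N$, $N\ge2$, be a smooth bounded domain, let
$f:[0,\infty)\to\RR$ be locally Lipschitz continuous, and consider the problem
\begin{equation}\label{problem}
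\De u+f(u)=0\ \mbox{ and }\ u\ge0\ \mbox{ in }\Om,\qquad
u=0\ \mbox{ on }\pa\Om .
\end{equation}
We write $\nu$ for the \emph{inward} unit normal. By a theorem of Serrin
\cite{Se}, proved with Aleksandrov's method of moving planes, a positive
solution can have constant $u_\nu$ only if $\Om$ is a ball. The corresponding
stability problem asks for concentric balls with
\begin{equation}\label{balls}
B_{r_i}\subset\Om\subset B_{r_e}
\end{equation}
and with $r_e-r_i$ controlled by a quantity such as
\[
\un=\sup_{\substack{x,y\in\pa\Om\\ x\ne y}}
\frac{|u_\nu(x)-u_\nu(y)|}{|x-y|}.
\]

Aftalion, Busca and Reichel \cite{ABR} made Serrin's argument quantitative and
found a logarithmic bound. For constant $f$, integral identities give power
rates, even in terms of integral norms of the deviation (see
\cite{BNST,MP}). For general $f$, Ciraolo, Magnanini and Vespri \cite{CMV1}
proved a H\"older bound for convex domains and, more generally, for
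$(\mathcal C,\theta)$-domains, whose maximal caps satisfy a uniform cone
condition. Their main theorem is contained in the statement below. Here
$d_\Om$ is the diameter of $\Om$, and $r_\Om$ is the largest $r$ such that
$B_r(x+r\nu(x))\subset\Om$ for all $x\in\pa\Om$.

\begin{theorem}\label{th:holder}
Let $\Om$ be any bounded domain of class $C^{2,\alpha}$, let $f(0)\ge0$, and
let $u\in C^{2,\alpha}(\ovr\Om)$, $u\not\equiv0$, solve \eqref{problem}.
There are $\ep,C>0$, depending only on
\[
N,\ f,\ d_\Om,\ r_\Om,\ \mbox{the $C^{2,\alpha}$-regularity of }\Om,\
\max_{\ovr\Om}u,\ \min_{\pa\Om}u_\nu,
\]
with the following property. If $\un\le\ep$, then \eqref{balls} holds for two
concentric balls with
\[
r_e-r_i\le C\,\un^{\tau}\quad\mbox{for every }\tau\in(0,1].
\]
\end{theorem}

The rate is not new: the same authors reached $\tau=1$ for general domains in
\cite{CMV2}. Their proof uses three quantitative boundary point lemmas, for a
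ball, a half-ball and a truncated ball, together with Carleson estimates. It
then follows \cite{ABR,CMS} in constructing a symmetric set close to the
domain, intersecting $N$ orthogonal critical hyperplanes, and showing that all
the other critical hyperplanes pass near the resulting point.

Our purpose is to replace this scheme by two observations. Let $\{x_1=0\}$ be
a critical hyperplane and let $w$ be the difference between the reflection of
$u$ and $u$. First, $w/x_1$ may be viewed as a solution in $\RR^{N+2}$. There
the hyperplane is no longer a boundary, and Serrin's corner becomes an
ordinary point with an interior touching ball, so one Hopf barrier covers all
critical positions. Second, there is no need to prove that $\Om$ is nearly
symmetric in each direction. It is enough to know where the critical
hyperplanes are, and a bound for $w$ on one fixed superlevel set of $u$
already places them near a center of mass.

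Several ingredients come from earlier work. Estimating $w/x_1$ at a fixed
distance from $\pa\Om$ is an idea of \cite{CMS,CMV2}, which build on
\cite{ABR}. The passage to dimension $N+2$ is classical; Dipierro,
Kwa\'snicki, Thompson and Valdinoci \cite[Section 2]{DKTV} use it to derive a
boundary Harnack inequality from the interior one. The connectedness argument
in Proposition \ref{prop:sym} is a version, at a fixed level, of one in
\cite{ABR,CMV1}. The center of mass is a familiar tool for locating
hyperplanes of symmetry (see, for instance, \cite{CV}), and our last step is a
form of \cite[Proposition 7]{ABR}. No result of these papers is assumed below.

Section \ref{sec:planes} collects the classical facts on moving planes and
states the precise result. Section \ref{sec:harnack} contains the estimates in
$\RR^{N+2}$, and Section \ref{sec:proof} concludes the proof.

\section{Moving planes and statement of the result}\label{sec:planes}

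From now on $\Om$ is a bounded $C^{2,\alpha}$ domain and
$u\in C^{2,\alpha}(\ovr\Om)$ solves \eqref{problem}. We assume that $m,M,L$
are positive numbers such that
\begin{equation}\label{data}
\begin{gathered}
u_\nu\ge m\ \mbox{ on }\pa\Om,\qquad
|\nabla u|,\ |D^2u|\le M\ \mbox{ in }\ovr\Om,\\
f\ \mbox{ is $L$-Lipschitz on }[0,\max\nolimits_{\ovr\Om}u].
\end{gathered}
\end{equation}
It is convenient to extend $u$ to a function in $C^2(\RR^N)$
\cite[Lemma 6.37]{GT}; no bound on the extension will be used. Note that
$\nabla u=u_\nu\,\nu$ on $\pa\Om$.

Given a unit vector $\om$ and $\mu\in\RR$, put
\[
\Om_\mu=\{x\in\Om: x\cdot\om>\mu\},\qquad
x^\mu=x-2(x\cdot\om-\mu)\,\om,\qquad
\La=\sup_{x\in\Om}x\cdot\om .
\]
The critical value $\la=\la(\om)$ is
\begin{equation}\label{lambda}
\la=\inf\{\mu:\ x^{\mu'}\in\Om\ \mbox{ whenever }\mu'>\mu
\mbox{ and }x\in\Om_{\mu'}\}.
\end{equation}
We take from \cite{Se,Fr} the usual geometric fact that $\la<\La$ and that
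some point $P\in\pa\Om$ satisfies one of the conditions
\begin{enumerate}
\item[(S1)] $P\cdot\om>\la$ and $P^\la\in\pa\Om$;
\item[(S2)] $P\cdot\om=\la$ and $\nu(P)\cdot\om=0$.
\end{enumerate}

The first lemma is the standard output of the method \cite{Se,BN}. We recall
the argument to show that the sign of $f(0)$ does not enter.

\begin{lm}\label{lm:segment}
If $x\in\Om_\la$, then the closed segment from $x$ to $x^\la$ lies in $\Om$,
and $u\ge u(x)$ on it.
\end{lm}

\begin{proof}
The segment consists of the points $x^\mu$ with $\la\le\mu\le x\cdot\om$.
They lie in $\Om$ by \eqref{lambda}; for $\mu=\la$, write
$x^\la=(x+2s\om)^{\la+s}$ with $s>0$ small. By continuity, it remains to show
that $w_\mu(x)=u(x^\mu)-u(x)$ is nonnegative in $\Om_\mu$ for all
$\mu\in(\la,\La)$.

We have $w_\mu\ge0$ on $\pa\Om_\mu$, and $\De w_\mu+c_\mu w_\mu=0$ in
$\Om_\mu$ with $|c_\mu|\le L$. Moreover, $w_\mu$ does not vanish identically
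on any component of $\Om_\mu$. Otherwise, let $z$ maximize $x\cdot\om$ on the
closure of that component. Then $z\in\pa\Om$ and $\nu(z)=-\om$, so
$u(z^\mu)=0$ and $\pa_\om u(z^\mu)=u_\nu(z)>0$. For small $s>0$, $u$ would be
negative at $z^\mu-2s\om=z^{\mu-s}\in\ovr\Om$, which is impossible.

The maximum principle holds for $\De+c_\mu$ in open subsets of $\Om_\mu$ whose
measure is small in terms of $N,L,d_\Om$ \cite[Proposition 1.1]{BN}. Hence the
relatively closed set of those $\mu\in(\la,\La)$ for which $w_\mu\ge0$
contains all $\mu$ near $\La$. It is also open. Indeed, for such a $\mu$ the
strong maximum principle gives $w_\mu>0$ in $\Om_\mu$. Choose a compact
$K\subset\Om_\mu$ with $|\Om_\mu\setminus K|$ small. For $\mu'$ near $\mu$ we
have $w_{\mu'}>0$ on $K$, and the maximum principle applies in
$\Om_{\mu'}\setminus K$. The set is therefore all of $(\la,\La)$.
\end{proof}

Let $\Ga\subset\pa\Om$ be the \emph{outer boundary} of $\Om$, that is, the
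boundary of the unbounded component of $\RR^N\setminus\Om$. It is connected:
as $\Om$ is smooth and connected, the Jordan--Brouwer separation theorem shows
that each component of $\RR^N\setminus\Om$ is bounded by a single component of
$\pa\Om$. The second assertion below is also observed in
\cite[Lemma 2.1]{CMV1}.

\begin{lm}\label{lm:P}
The point $P$ belongs to $\Ga$. If $0<\rho\le r_\Om$ and $p=P+\rho\,\nu(P)$,
then $p\cdot\om\ge\la$.
\end{lm}

\begin{proof}
If $P+s\om\in\Om$ for some $s>0$, Lemma \ref{lm:segment} gives $P\in\Om$,
which is false. So this ray avoids $\Om$, and $P\in\Ga$. In case (S2),
$p\cdot\om=\la$. In case (S1), $P^\la\notin B_\rho(p)$, so $p$ is at least as
close to $P$ as to $P^\la$; this means that $p\cdot\om\ge\la$.
\end{proof}

We shall prove the following result.

\begin{theorem}\label{th:main}
Assume \eqref{data}. There are $\ep,C>0$, depending only on
$N,d_\Om,r_\Om,m,M,L$, such that, if $\un\le\ep$, then \eqref{balls} holds for
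two concentric balls with
\[
r_e-r_i\le C\,\un .
\]
\end{theorem}

\begin{remark}
(a) Theorem \ref{th:holder} follows. If $f(0)\ge0$, then $\De u-Lu\le0$, so
$m=\min_{\pa\Om}u_\nu$ is positive by the strong maximum principle and Hopf's
lemma. We may suppose that $\alpha<1$. The global $C^{1,\alpha}$ estimate
\cite[Theorem 8.33]{GT} bounds $\nabla u$, hence the $C^\alpha$ norm of
$f(u)$, and Schauder's estimate \cite[Theorem 6.6]{GT} then bounds $D^2u$.
Thus $M$ depends only on the quantities listed in Theorem \ref{th:holder}.
Finally, taking $\ep\le1$ gives $\un\le\un^\tau$.

(b) Theorem \ref{th:main} also applies when $f(0)<0$, a case left open in
\cite{CMV1}, as long as $u_\nu$ has a positive lower bound.
\end{remark}

The proof has three steps.
\begin{itemize}
\item[(I)] The difference $u(x^\la)-u(x)$, divided by the distance from the
critical hyperplane, obeys Harnack's inequality and is $O(\un)$ at $p$.
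\item[(II)] Hence a truncation $F$ of $u$, independent of $\om$, is symmetric
about each critical hyperplane up to an error $O(\un)$.
\item[(III)] The hyperplanes can therefore be moved almost up to the center of
mass of $F$, and this gives the two balls.
\end{itemize}
Below, $C,C_1,C_2$ are positive constants depending only on
$N,d_\Om,r_\Om,m,M,L$; the value of $C$ may change from line to line. We fix
\begin{equation}\label{rho}
\rho=\min\{r_\Om,\ m/M\},\qquad p=P+\rho\,\nu(P).
\end{equation}

\section{Harnack's inequality in two more dimensions}\label{sec:harnack}

Fix a direction and choose coordinates $x=(x_1,x')$ in which $\om=e_1$ and
$\la=0$. Define
\[
w(x)=u(x^\la)-u(x),\qquad v(x)=-\int_{-1}^1u_{x_1}(sx_1,x')\,ds .
\]
Then $v\in C^1(\RR^N)$ is even in $x_1$, and $w=x_1v$. In $\Om_\la$ we have
$\De w+cw=0$ with $|c|\le L$, and $w\ge0$ by Lemma \ref{lm:segment}.

Identify $\RR^N$ with the subspace $\{y=0\}$ of
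$\RR^{N+2}=\{(x,y):x\in\RR^N,\ y\in\RR^2\}$, and set
\[
\Phi(x,y)=\Big(\sqrt{x_1^2+|y|^2},\ x'\Big),\qquad
\Om^*=\Phi^{-1}(\Om),\qquad V=v\circ\Phi .
\]
The function $V$ is locally Lipschitz and agrees with $v$ on $\RR^N$. We write
$B^*$ for balls in $\RR^{N+2}$. Since $\Phi$ is $1$-Lipschitz,
\begin{equation}\label{lift}
B_\de(\Phi(x))\subset\Om\quad\Longrightarrow\quad B^*_\de(x)\subset\Om^* .
\end{equation}

\begin{lm}\label{lm:harnack}
The function $V$ is a nonnegative weak solution of $\De V+(c\circ\Phi)V=0$ in
$\Om^*$. If $K\subset\RR^{N+2}$ is connected, has diameter at most $d_\Om$,
and its $\de$-neighborhood lies in $\Om^*$, then
\[
\sup_KV\le H\inf_KV,\qquad\mbox{where }H=H(N,L,d_\Om,\de).
\]
\end{lm}

\begin{proof}
Let $s=\sqrt{x_1^2+|y|^2}$, a radial variable in $\RR^3$. Where $s>0$ we have
$V=w(s,x')/s\ge0$, and the equation follows from
\[
\Big(\pa_s^2+\frac2s\,\pa_s\Big)\frac ws=\frac{w_{ss}}s .
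\]
To cross $\{s=0\}$, multiply a test function by a cutoff that vanishes for
$s<\eta$, equals $1$ for $s>2\eta$, and has gradient $O(\eta^{-1})$. Since
$\nabla V$ is bounded, the extra term in the weak formulation is
$O(\eta^{-1}\eta^3)$, which tends to $0$ with $\eta$.

By the interior Harnack inequality \cite[Theorem 8.20]{GT}, the supremum of
$V$ on a ball of radius $\de/4$ centered in $K$ is at most a constant,
depending on $N,L,\de$, times its infimum there. At most
$(1+8d_\Om/\de)^{N+2}$ such balls suffice to cover $K$. As $K$ is connected,
any two of them are joined by a chain of overlapping balls of the cover.
\end{proof}

The next lemma is the only place where we estimate anything directly by $\un$.

\begin{lm}\label{lm:hopf}
We have $v(p)\le C\,\un$.
\end{lm}

\begin{proof}
Write $\nu=\nu(P)$. We first check that
\begin{equation}\label{atP}
v(P)=0\quad\mbox{and}\quad v_\nu(P)\le2\,\un .
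\end{equation}
In case (S1), $w(P)=0$ and $|P-P^\la|=2P_1>0$, so $v(P)=0$ and
\[
P_1v_\nu(P)=w_\nu(P)\le|\nabla u(P^\la)|-u_\nu(P)
=u_\nu(P^\la)-u_\nu(P)\le2P_1\un .
\]
In case (S2), $v=-2u_{x_1}$ on the hyperplane $\{x_1=0\}$, which contains $P$
and is parallel to $\nu$. Hence $v(P)=0$ and
\[
v_\nu(P)=-2\,D^2u(P)\,e_1\cdot\nu=-2\,\pa_{x_1}|\nabla u|(P).
\]
Since $e_1$ is tangent to $\pa\Om$ at $P$ and $|\nabla u|=u_\nu$ on $\pa\Om$,
\eqref{atP} follows again.

By Lemma \ref{lm:P}, $\Phi(p)=p$, so $B^*_\rho(p)\subset\Om^*$ by
\eqref{lift}. Lemma \ref{lm:harnack} then gives $v(p)\le CV$ on the closure of
$B^*_{\rho/2}(p)$. For $X\in\RR^{N+2}$, consider Hopf's barrier
\[
h(X)=e^{-k|X-p|^2}-e^{-k\rho^2},\qquad
\mbox{where } k>0,\quad k^2\rho^2=2k(N+2)+L .
\]
In the annulus $\rho/2<|X-p|<\rho$ we have $(\De-L)h\ge0\ge(\De-L)V$, and on
its boundary $v(p)\,h\le CV$. By the weak maximum principle
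\cite[Theorem 8.1]{GT}, the last inequality holds throughout the annulus. Both
sides vanish at $P$, so differentiating there in the direction $\nu$ yields
\[
2k\rho\,e^{-k\rho^2}\,v(p)\le C\,v_\nu(P)\le2C\,\un. \qedhere
\]
\end{proof}

\section{Proof of the stability estimate}\label{sec:proof}

Put $t=m\rho/6$. By Taylor's formula and \eqref{rho},
\[
u(x+\rho\,\nu(x))\ge m\rho-\tfrac12M\rho^2\ge3t\quad\mbox{for }x\in\Ga .
\]
The connected set $\Ga_\rho=\{x+\rho\,\nu(x):x\in\Ga\}$ therefore lies in one
component $U$ of $\{x\in\Om:u(x)>2t\}$. Define
\[
F=\begin{cases}u-2t&\mbox{in }U,\\ 0&\mbox{in }\RR^N\setminus U,\end{cases}
\qquad\quad
\cO=\frac{\int x\,F(x)\,dx}{\int F(x)\,dx}.
\]
These objects do not depend on $\om$, and by Lemma \ref{lm:P} we have
$p\in\Ga_\rho\subset U$ for every $\om$. The bound $|\nabla u|\le M$ gives
\begin{equation}\label{dist}
\dist(x,\pa\Om)\ge u(x)/M\quad\mbox{for }x\in\Om .
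\end{equation}
A ball of radius $t/(2M)$ centered on $\Ga_\rho$ thus lies in $\Om$, and
$u\ge5t/2$ on it. So this ball lies in $U$, and
\begin{equation}\label{mass}
\int F\,dx\ge\frac t2\,\big|B_{t/(2M)}\big| .
\end{equation}

\begin{prop}\label{prop:sym}
There is a constant $C_1$ such that, if $C_1\un\le t$, then for every
direction $\om$
\[
|F(x^\la)-F(x)|\le C_1\un\quad\mbox{for all }x\in\RR^N .
\]
\end{prop}

\begin{proof}
We use the coordinates of Section \ref{sec:harnack}. The critical hyperplane
meets $\Om$, so $|x_1|\le d_\Om$ in $\Om$. By Lemmas \ref{lm:segment} and
\ref{lm:P}, the point $p$ belongs to the open set
\[
A=\{x\in\Om:\ x^\la\in\Om,\ u(x)>t,\ u(x^\la)>t\}.
\]
Let $D$ be the component of $A$ containing $p$. Since $\Phi(x)$ is either $x$
or $x^\la$, \eqref{dist} and \eqref{lift} show that the $(t/M)$-neighborhood
of $D$ in $\RR^{N+2}$ lies in $\Om^*$. Lemmas \ref{lm:harnack} and
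\ref{lm:hopf} give
\begin{equation}\label{small}
|w|\le d_\Om\,v\le C\,v(p)\le C_1\un\quad\mbox{on }\ovr D,
\end{equation}
and this fixes $C_1$.

Suppose that $C_1\un\le t$. If $x\in U\cap\ovr D$, then $x^\la\in\ovr\Om$ and
$u(x^\la)\ge u(x)-t>t$, so $x\in A$ and hence $x\in D$. Thus $U\cap D$ is both
open and closed in $U$. It contains $p$, so $U\subset D$.

Now let $x\in U$. We claim that $F(x^\la)\ge u(x^\la)-2t$. This is clear if
$u(x^\la)\le2t$. Otherwise, by Lemma \ref{lm:segment}, the segment between $x$
and $x^\la$ lies in $\Om\cap\{u>2t\}$, so $x^\la\in U$ and equality holds.
With \eqref{small}, we obtain
\[
F(x)-F(x^\la)\le u(x)-u(x^\la)\le C_1\un .
\]
For $x\notin U$ the left-hand side is nonpositive. Exchanging $x$ and $x^\la$
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $C_1\un\le t$. For any direction $\om$, the change of variables
$x\mapsto x^\la$ and Proposition \ref{prop:sym} give
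\begin{align*}
(\la-\cO\cdot\om)\int F\,dx
&=\frac12\int(\la-x\cdot\om)\,\big[F(x)-F(x^\la)\big]\,dx\\
&\le d_\Om\,|\Om|\,C_1\un,
\end{align*}
because the integrand vanishes outside $\Om$ and its mirror image. Place the
origin at $\cO$. By \eqref{mass} and $|\Om|\le d_\Om^N$,
\begin{equation}\label{center}
\la(\om)\le\si:=C_2\un\quad\mbox{for every }\om .
\end{equation}

Set
\[
\ep=\min\Big\{\frac t{C_1},\ \frac{r_\Om}{4C_2}\Big\},\qquad
r_e=\sup_{z\in\Om}|z|,\qquad r_i=r_e-2\si,
\]
and assume that $\un\le\ep$. Then $\Om\subset B_{r_e}$, and $r_i>0$ since
$r_e\ge r_\Om$. Given $x\in B_{r_i}$, choose $z\in\Om$ with $|z|>|x|+2\si$,
and let
\[
\om=\frac{z-x}{|z-x|},\qquad
\mu=\frac{x+z}2\cdot\om=\frac{|z|^2-|x|^2}{2\,|z-x|}
\ge\frac{|z|-|x|}2>\si .
\]
Then $z\in\Om_\mu$ and $z^\mu=x$, while $\mu>\la(\om)$ by \eqref{center}. The
definition \eqref{lambda} of $\la$ gives $x\in\Om$. Hence
$B_{r_i}\subset\Om\subset B_{r_e}$, with $r_e-r_i=2C_2\un$.
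\end{proof}

\begin{remark}
As is known (see \cite{CMV2}), the exponent $1$ cannot be raised. For
$f\equiv1$ and $\Om=\{(1+\eta)x_1^2+|x'|^2<1\}$, the solution is a quadratic
polynomial and
\[
u_\nu=\frac{\sqrt{1+\eta(1+\eta)x_1^2}}{N+\eta}\quad\mbox{on }\pa\Om .
\]
As $\eta\to0^+$ we have $\un=O(\eta)$, whereas \eqref{balls} forces
$r_e-r_i\ge1-(1+\eta)^{-1/2}\sim\eta/2$.
\end{remark}

\end{document}
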